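\documentclass[sn-nature]{sn-jnl}
\usepackage{amsmath,amssymb}
\usepackage[title]{appendix}
\usepackage{manyfoot}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Frequency law for immiscible to miscible quenches in two-dimensional binary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{\small The oscillation of the density overlap after an immiscible to miscible quenching transition (IMQT) in a circular box is derived from the coupled Gross-Pitaevskii equations. Recent simulations were fitted by a linear relation between its frequency and the quench size, with a threshold and one adjustable slope for each initial configuration. That relation is replaced here by a square-root law with no adjustable parameter. The law is proved for weak quenches, together with the amplitude and the first nonlinear frequency shift, and no threshold is found. For quenches of any size, it is proved to hold whenever most atoms have returned to the miscible ground state, although the excitation energy need not be small. An unconditional bound shows that a stronger initial repulsion cannot accelerate the mixing indefinitely. The frequencies of the three-domain and axial configurations are predicted to have the ratio 1.659, while the published simulations give 1.64 and 1.67.}

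\maketitle

\section{Introduction}\label{sec1}

Two recent numerical studies followed a $^{85}$Rb-$^{87}$Rb condensate in a two-dimensional (2D) circular box after a sudden reduction $\Delta\delta$ of the scattering-length ratio $\delta=a_{12}/a_{11}$~\cite{Kumar,Tomio}. Once the turbulent stage of this immiscible to miscible quenching transition (IMQT) is over, the density overlap $\Lambda$ oscillates at a well-defined frequency $\nu_\Lambda$. From two runs for each initial configuration, Tomio, Sabari, Gammal and Kumar~\cite{Tomio} proposed
\begin{equation}
\Delta\delta\approx\alpha\,\nu_\Lambda+0.15,\label{fit}
\end{equation}
with $\alpha$ depending on the configuration. They interpreted 0.15 as a threshold, concluded that larger quenches give faster dynamics, and called for an analytical treatment.

Related quenches have been observed in elongated traps~\cite{Eto} and simulated in one dimension~\cite{Mistakidis}, where the Riemann problem near the miscibility threshold has been solved~\cite{Ivanov}. Small oscillations of a miscible mixture are well understood~\cite{Pethick}, and the softening of the spin-dipole mode has been measured~\cite{Bienaime}. It is also known that confinement shifts the miscibility threshold~\cite{Navarro,Wen}. Linear theory does not by itself describe an IMQT, however, because the released energy is generally not small.

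Here we obtain three results for the nonlinear equations. The first gives the late-time overlap after a quench of any size, provided that the gas has remixed. The second solves weak quenches, including the nonlinear frequency shift. The third limits the speed of every quench. The second and third results show that Eq.~\eqref{fit} fails at small and at large $\Delta\delta$, respectively. We then compare the resulting law with the published frequencies. The longer proofs are in the appendices.

\section{Mean-field model and spin variables in a circular box}\label{sec2}

We use the dimensionless Gross-Pitaevskii (GP) model of Ref.~\cite{Tomio}, taking the wall as impenetrable and neglecting the 2\% mass difference:
\begin{equation}
\ii\partial_t\psi_i=\Big[-\tfrac12\nabla^2+g|\psi_i|^2+g\delta|\psi_{3-i}|^2\Big]\psi_i,\qquad \psi_i|_{r=R}=0,\qquad i=1,2.\label{GP}
\end{equation}
Each density $n_i=|\psi_i|^2$ is normalized to one, and $g\propto Na_{11}$ is large. At $t=0$ the coupling ratio drops from $\delta_0>1$ to $\delta\in[0,1)$, so that $\Delta\delta=\delta_0-\delta$. Solutions are unique, global and conserve energy, by the standard argument of Ref.~\cite{Brezis}. The overlap is normalized as in Ref.~\cite{Kumar},
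\begin{equation}
\Lambda=\frac{\left(\int n_1n_2\right)^2}{\int n_1^2\,\int n_2^2}.
\end{equation}

Let $\av{\cdot}$ be the average over the disc, $\|u\|_p=\av{|u|^p}^{1/p}$, and $n_0=1/(\pi R^2)$. The letter $C$ denotes constants that may change from line to line. We set $\psi_{1,2}=\sqrt{n_0}\,(p\pm q)$. Then $n_{1,2}=n_0(n\pm\sigma)$, with total density $n\equiv1+\rho=|p|^2+|q|^2$ and polarization $\sigma=2\,{\rm Re}\,\bar pq$, where $\av\rho=\av\sigma=0$. With
\begin{equation}
c^2=gn_0(1-\delta),\qquad G=gn_0(1+\delta),\qquad\gamma=c^2/G,
\end{equation}
the spin and density sound speeds are $c$ and $\sqrt G$. The equations of motion, energy and overlap become
\begin{gather}
\ii\dot p=(-\tfrac12\nabla^2+Gn)p+c^2\sigma q,\qquad
\ii\dot q=(-\tfrac12\nabla^2+Gn)q+c^2\sigma p,\label{pq}\\
E=\av{|\nabla p|^2+|\nabla q|^2}+G\,(1+\av{\rho^2})+c^2\av{\sigma^2},\label{E}\\
1-\Lambda=4\,\frac{\av{n^2}\av{\sigma^2}-\av{n\sigma}^2}{\av{(n+\sigma)^2}\av{(n-\sigma)^2}}.\label{Lam}
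\end{gather}
The miscible ground state is $(p,q)=(\eta,0)$, where $\eta(r)>0$ solves $L\eta=0$ with $L=-\frac12\nabla^2+G\eta^2-\mu$ and $\av{\eta^2}=1$.

Let $\mathcal S_\ell$ be the class of states that are even in the polar angle $\varphi$ and whose species are exchanged by a rotation through $\pi/\ell$. The initial state is a nonnegative minimizer of the pre-quench energy in $\mathcal S_\ell$, or in any larger class. Examples are the class of all states and the class with two perpendicular mirror axes, which contains $\mathcal S_2$. As a trial state, put the species in alternate sectors, with linear ramps of width $Rg^{-1/2}$ at the edges. Its energy does not depend on $\delta_0$. Since the quench lowers the energy of every state,
\begin{equation}
E\le2gn_0\,(1+Cg^{-1/2})\qquad\text{for every }\delta_0.\label{Ebound}
\end{equation}
This is the only property of the initial state used in Results 1 and 3.

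Finally, $f_\alpha$ are the nonconstant Neumann modes of the disc, with $-\nabla^2f_\alpha=k_\alpha^2f_\alpha$ and $\av{f_\alpha^2}=1$. The lowest one with angular number $\ell\ge1$ is written
\begin{equation}
f\propto J_\ell(kr)\cos\ell\varphi,\qquad k=j_\ell/R,
\end{equation}
where $j_\ell$ is the first positive zero of $J_\ell'$ ($j_1=1.841$, $j_2=3.054$). We put $I=\av{f^4}$, which is 1.75 for $\ell=1$ and 2.05 for $\ell=2$. Integration by parts gives $\av{f^2|\nabla f|^2}=k^2I/3$.

\section{Main results}\label{sec3}

\subsection{Asymptotic frequency of the overlap}

The excitation energy is conserved, so it cannot become small at late times. We measure remixing instead by
\begin{equation}
d(t)^2=\frac12\sum_{i=1,2}\min_{\theta}\int\big|\psi_i(t)-e^{\ii\theta}\sqrt{n_0}\,\eta\big|^2 .
\end{equation}
When it is small, $d^2$ is the fraction of atoms outside the miscible ground state. Let $\omega_\alpha$ and $\sigma_\alpha$ be the frequencies and normalized polarization profiles of the Bogoliubov spin modes of that state. Let $\Pi$ be the projection orthogonal to $\eta^2$.

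\medskip\noindent{\bf Result 1.} {\it (a) There are constants $C,T_*>0$, depending on $g$ and $\delta$ but not on $\delta_0$, with the following property. Take any time $t_0$, put $d=d(t_0)$, and let $1\le T\le T_*d^{-1/5}$. Then, for constants $A_\alpha$ and $\vartheta_\alpha$ fixed by the state at $t_0$,
\begin{equation}
1-\Lambda(t)=\frac{4}{\av{\eta^4}}\Big\|\sum_\alpha A_\alpha\cos(\omega_\alpha t+\vartheta_\alpha)\,\Pi\sigma_\alpha\Big\|_2^2+\mathcal R(t),\label{late}
\end{equation}
where the mean of $|\mathcal R|$ over $t_0\le t\le t_0+TR^2$ is at most $CTd^{11/5}$.

(b) For each fixed mode, as $g\to\infty$ and uniformly in $\delta\in[0,1)$,
\begin{equation}
\omega_\alpha^2=k_\alpha^2\,(c^2+k_\alpha^2/4)\,[1+O(g^{-1/4})].\label{spec}
\end{equation}
For the lowest mode of each $\ell\ge1$ the error is $O(g^{-1/2})$. The profiles $\Pi\sigma_\alpha$ become orthonormal in this limit.}
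\medskip

The proof is in Appendices~\ref{appA} and \ref{appB}. By part (b), the cross terms between given modes in Eq.~\eqref{late} disappear at large $g$, and each mode contributes $4A_\alpha^2\cos^2(\omega_\alpha t+\vartheta_\alpha)$. A mode with $A_\alpha\sim d$ dominates the remainder as long as $T\ll d^{-1/5}$. The overlap thus oscillates at twice the spin-mode frequency. For the lowest mode of angular number $\ell$, this gives $\nu_\Lambda=\nu_\ell$, with
\begin{equation}
\boxed{\ \nu_\ell=\frac{j_\ell}{\pi R^2}\sqrt{\frac g\pi\,(1-\delta+\epsilon_\ell)},\qquad\epsilon_\ell=\frac{\pi j_\ell^2}{4g}.\ }\label{law}
\end{equation}
Only the final coupling enters. In the variables of Eq.~\eqref{fit}, the law reads
\begin{equation}
\Delta\delta=\frac{\pi^3R^4}{g\,j_\ell^2}\,\nu_\Lambda^2+(\delta_0-1-\epsilon_\ell).\label{parab}
\end{equation}
The relation is quadratic, and its intercept depends on the preparation.

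\subsection{Weak quenches and the nonlinear frequency shift}\label{weak}

For weak quenches, no assumption about the evolution is needed. Fix $\ell\ge1$ and $b>0$, and start from a minimizer in $\mathcal S_\ell$, with
\begin{equation}
\delta_0=1+(1+\tau)\epsilon_\ell,\qquad\delta=1-b\,\epsilon_\ell .
\end{equation}
The small parameter $\tau>0$ measures the distance above the separation threshold of the finite box.

\medskip\noindent{\bf Result 2.} {\it (a) For small $\tau$, with $C$ depending only on $\ell$ and $b$,
\begin{gather}
\limsup_{g\to\infty}\ \sup_{0\le t\le R^2\tau^{-1/2}}\Big|1-\Lambda(t)-\frac{6\tau}{I}\cos^2(\pi\nu_\Lambda t)\Big|\le C\tau^2,\label{weakL}\\
\nu_\Lambda=\nu_\ell\Big[1+\frac\tau8\,\frac{2-b}{1+b}\Big],\qquad
\nu_\ell=\frac{j_\ell^2\sqrt{1+b}}{2\pi R^2}.\label{shift}
\end{gather}
(b) Let $g\to\infty$ and then $\tau\to0$. On every time window of fixed length, uniformly in its starting time,
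$1-\Lambda=4\sum_\alpha A_\alpha^2\cos^2(\omega_\alpha t+\vartheta_\alpha)+o(\tau)$.
Here $\omega_\alpha=k_\alpha(c^2+k_\alpha^2/4)^{1/2}\ge\pi\nu_\ell$, and the amplitudes and phases may depend on the window.}
\medskip

The proof is in Appendix~\ref{appC}. The shift in Eq.~\eqref{shift} changes $\Lambda$ at order $\tau^{3/2}$ over the stated interval, so it is resolved by the error bound.

Two consequences follow. First, $\Delta\delta=(1+\tau+b)\epsilon_\ell$ tends to zero while the frequency stays finite, so there is no threshold at 0.15. Second, $\nu_\Lambda$ is not a function of $\Delta\delta$, even for a given box and configuration. For $b>2$, enlarging the quench by lowering $\delta$ raises the frequency, whereas enlarging it by raising $\delta_0$ lowers it.

The shift can be extended to finite $1-\delta$ by second-order perturbation theory, as was done for a single trapped condensate in Ref.~\cite{Dalfovo}. This extension is a formal expansion, without an error bound. Write the phases of $\psi_{1,2}$ as $\Theta\pm\phi$, and neglect the quantum pressure and the wall layer. The canonical pairs $(\rho,\Theta)$ and $(\sigma,\phi)$ have the Hamiltonian
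\begin{gather*}
H=\tfrac12\av{|\nabla\Theta|^2+G\rho^2+|\nabla\phi|^2+c^2\sigma^2}+H_3,\\
H_3=\av{\tfrac12\rho\,(|\nabla\phi|^2+|\nabla\Theta|^2)+\sigma\nabla\phi\cdot\nabla\Theta}.
\end{gather*}
At first order, $\sigma=Af\cos\omega t$ and $\phi=-(cA/k)f\sin\omega t$, with $\omega=ck$. Expand $f^2=1+\sum F_\alpha f_\alpha$, and put $x_\alpha=k_\alpha^2/k^2$ and $D_\alpha=\gamma(x_\alpha+2)/(x_\alpha-4\gamma)$. The second-order equations are $\dot\rho+\nabla\cdot(\nabla\Theta+\sigma\nabla\phi)=0$ and $\dot\Theta+G\rho+\frac12|\nabla\phi|^2=0$. Using $|\nabla f|^2=(k^2+\frac12\nabla^2)f^2$, their driven solution has components
\begin{equation*}
\rho_\alpha=\frac{A^2F_\alpha}{8}\big[\gamma(x_\alpha-2)-x_\alpha D_\alpha\cos2\omega t\big],\qquad
\Theta_\alpha=\frac{cA^2F_\alpha}{4k}(1+D_\alpha)\sin2\omega t .
\end{equation*}
The effective quartic energy is half the time average $\overline{H_3}$ on this solution. It is quadratic in the action $c^2A^2/2\omega$, so the relative frequency shift is $2\overline{H_3}/(c^2A^2)$. Since $\sum F_\alpha^2x_\alpha=4I/3$, we find $\nu_\Lambda=\nu_\ell(1-\kappa A^2)$, with
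\begin{equation}
\kappa=\frac I{12}+\frac\gamma{64}\sum_\alpha F_\alpha^2\Big[2(x_\alpha-2)^2+\frac{x_\alpha(x_\alpha+2)^2}{x_\alpha-4\gamma}\Big].\label{kappa}
\end{equation}
Here $4A^2$ is the peak-to-peak variation of $\Lambda$. For $\gamma\to0$ and $A^2=3\tau/2I$, the shift is $-\tau/8$, in agreement with Eq.~\eqref{shift} at large $b$. The poles are resonances of the second harmonic with density sound. They occur at $\delta\approx0.185$ for $\ell=1$ and $\delta\approx0.435$ for $\ell=2$. Above these values every term is positive, so a larger amplitude slows the oscillation.

\subsection{Quenches of arbitrary size}

The next result holds at all times, with or without vortices. Define
\begin{equation*}
X=\av{f\sigma},\qquad e=\frac{E-G}{c^2},\qquad\beta^2=\frac{\av{|\nabla f|^4}}{k^4}-1,\qquad
\bar\omega=ck\sqrt{1+\tfrac14\gamma\beta^2e}.
\end{equation*}
By Eq.~\eqref{Ebound}, $e\le1+Cg^{-1/2}/(1-\delta)$ for every $\delta_0$. Complete overlap requires $X=0$, and we call the first such time $t_{\rm mix}$.

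\medskip\noindent{\bf Result 3.} {\it For every quench,
\begin{equation}
\dot X^2\le\bar\omega^2(e-X^2),\qquad t_{\rm mix}\ge\frac1{\bar\omega}\arcsin\frac{|X(0)|}{\sqrt e}.\label{limit}
\end{equation}
Moreover, $|\Lambda(t)-\Lambda(t')|\le C|t-t'|^{1/4}$, with $C$ independent of $\delta_0$.}
\medskip

To prove this, we use the continuity equations to write
$\dot X=\frac12\int\nabla f\cdot{\rm Im}(\bar\psi_1\nabla\psi_1-\bar\psi_2\nabla\psi_2)$.
The Cauchy-Schwarz inequality gives
\begin{equation*}
\dot X^2\le\av{(1+\rho)|\nabla f|^2}\,\av{|\nabla p|^2+|\nabla q|^2}.
\end{equation*}
Put $y=\|\rho\|_2$ and $Y=e-X^2$. The first factor is at most $k^2(1+\beta y)$, because $\av\rho=0$. The second is at most $c^2(Y-y^2/\gamma)$, by Eq.~\eqref{E} and $\av{\sigma^2}\ge X^2$. Now
\begin{equation*}
(1+\beta y)(Y-y^2/\gamma)\le Y+\beta yY-y^2/\gamma\le Y(1+\gamma\beta^2Y/4),
\end{equation*}
and $0\le Y\le e$. This proves the first inequality, and integration gives the second. For the last statement, Eqs.~\eqref{Ebound} and \eqref{GP} bound $\psi_i$ in $H_0^1$ and $\dot\psi_i$ in $H^{-1}$. By interpolation, $\psi_i(t)$ is H\"older continuous with exponent $1/4$ in $H^{1/2}\subset L^4$. Since $\int n_i^2\ge n_0$, so is $\Lambda$. This completes the proof.

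An oscillation of $\Lambda$ with a given amplitude therefore has a bounded frequency as $\delta_0\to\infty$, contrary to Eq.~\eqref{fit}.

For two separated half-discs at fixed $\delta$ and $g\to\infty$, the bound is explicit. In that case $\sigma(0)={\rm sgn}\cos\varphi$, $e\to1$, and $f=J_1(kr)\cos\varphi/0.3455$, which gives $X(0)=0.871$. The inequalities $|J_1'|\le\frac12$ and $|J_1(x)/x|\le\frac12$ give $\beta^2<1.1$. As $\gamma\le1$,
\begin{equation}
t_{\rm mix}>\frac{R}{2c}\qquad\text{for every initial repulsion.}
\end{equation}
For comparison, a quarter period of the linear mode is $0.85R/c$.

\subsection{Three-domain and axial initial configurations}

The mirror symmetries of the initial state are conserved, and they select the modes in Eq.~\eqref{late}. The three-domain (central) configuration has two mirror axes, so only even $\ell$ can appear. Its lowest mode has $\ell=2$, since the first radial mode lies higher, at $k_\alpha R=3.832$. The axial configuration has one mirror axis, and its lowest mode has $\ell=1$. If the lowest allowed mode dominates, Eq.~\eqref{law} predicts, for the same box and final coupling,
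\begin{equation}
\frac{\nu_{\rm central}}{\nu_{\rm axial}}=\frac{j_2}{j_1}\sqrt{\frac{1-\delta+\epsilon_2}{1-\delta+\epsilon_1}}\ \longrightarrow\ 1.659\qquad(g\to\infty).
\end{equation}
At long wavelengths a mass difference changes only the sound speed, which cancels in this ratio.

Both runs of Ref.~\cite{Tomio} end at $\delta=2/3$, and their frequencies give $0.82/0.5=1.64$. The values quoted there for the runs of Ref.~\cite{Kumar} give $(1/3)/0.2=1.67$, where we take the final coupling to be common to both. The two ratios agree with the prediction to about 1\%, which is finer than the precision of the quoted frequencies. Equation~\eqref{fit} needs a separate fitted slope for each configuration.

We cannot confirm the absolute scale from these data. Reference~\cite{Tomio} does not state $R$ or the trap aspect ratio. The parameters printed in Ref.~\cite{Kumar} ($R=35$, $g\approx1.1\times10^5$) give $\nu_1\le0.09$, below the reported 0.2. They also give a healing length below 0.2, whereas 0.4 is quoted, so they do not fix the scale consistently. The two studies also use different atom numbers and boxes, so their frequency difference cannot be assigned to $\Delta\delta$ alone.

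\section{Conclusion}\label{sec4}

The overlap oscillation after an IMQT has been identified with the second harmonic of a standing spin wave. This replaces the empirical relation~\eqref{fit} by Eqs.~\eqref{law} and \eqref{parab}. The final coupling sets the frequency, and the symmetry of the initial state selects the mode. The initial coupling acts through the amplitude, which produces the shift~\eqref{shift}. There is no threshold quench, and the speed of mixing is bounded however strong the initial repulsion is.

Results 2 and 3 require no assumption about the evolution. For strong quenches, Result 1 is conditional. We have not proved that the turbulent stage makes $d$ small or that the lowest mode dominates afterwards, and the constants in part (a) depend on $g$. For the runs of Refs.~\cite{Kumar,Tomio}, the identification therefore rests on the frequency ratio. A direct test would vary $\delta_0$ and $\delta$ separately in one box, and check that $X(t)$ oscillates at $\nu_\Lambda/2$.

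\begin{appendices}

\section{Proof of Result 1(a)}\label{appA}

In all appendices we set $R=1$, by rescaling lengths with $R$ and times with $R^2$.

Choose the constant phases of $\psi_{1,2}$ that realize $d(t_0)$, and write $(p,q)=e^{-\ii\mu(t-t_0)}(\eta+w_+,w_-)$. Then $w=(w_+,w_-)$ has $\|w(t_0)\|_2=d$. With $w_\pm=u_\pm+\ii v_\pm$, Eq.~\eqref{pq} becomes
\begin{equation}
\dot u_\pm=Lv_\pm+{\rm Im}\,\mathcal N_\pm,\qquad\dot v_\pm=-\mathcal M_\pm u_\pm-{\rm Re}\,\mathcal N_\pm.\label{uv}
\end{equation}
Here $\mathcal M_+=L+2G\eta^2$ and $\mathcal M_-=L+2c^2\eta^2$ are strictly positive, and $|\mathcal N|\le C(|w|^2+|w|^3)$. Equation~\eqref{Ebound} bounds $\|\nabla w\|_2$. The 2D inequalities $\|w\|_6^3\le C\|w\|_4^2\|\nabla w\|_2$ and $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ then give
\begin{equation}
\|\mathcal N\|_2\le C\|w\|_4^2\le C\|w\|_2.\label{N}
\end{equation}

\emph{The nonlinearity is small on time average.} We use the Strichartz estimate of Blair, Smith and Sogge (Ref.~\cite{Blair}, Theorem 1.1, with both exponents equal to 4). For the Dirichlet Laplacian of a smooth bounded planar domain, it states that $\|e^{\ii t\nabla^2/2}u\|_{L^4([0,1];L^4)}\le C\|u\|_{H^{1/3}}$.

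Consider an interval of length at most one on which $\|w\|_2\le D\le1$. Split $w$ into Dirichlet modes with wave numbers below and above $K$. By Eq.~\eqref{N}, $w$ solves the free Schr\"odinger equation with a source of norm at most $CD$. Duhamel's formula therefore bounds the low part in $L^4_tL^4_x$ by $CK^{1/3}D$. The high part has $L^2$ norm at most $C/K$, and hence $L^4$ norm at most $CK^{-1/2}$. Taking $K=D^{-6/5}$ gives
\begin{equation}
\int\big(\|w\|_4^2+\|\mathcal N\|_2\big)\,dt\le CD^{6/5}.\label{gain}
\end{equation}

\emph{The linear flow is bounded.} Let $P$ project onto $\eta^\perp$, and put $M=P\mathcal M_\pm P$. On $\eta^\perp$, the flow $\dot u=Lv$, $\dot v=-Mu$ conserves both $\av{uMu+vLv}$ and $\av{uL^{-1}u+vM^{-1}v}$. These are equivalent to the squared $H^1$ and $H^{-1}$ norms. By interpolation, the flow is bounded in $L^2$ uniformly in time.

For the components along $\eta$, conservation of the two atom numbers gives $|\av{\eta u_\pm}|\le\|w\|_2^2$. Equation~\eqref{uv} gives
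\begin{equation*}
\frac{d}{dt}\av{v_\pm\mathcal M_\pm^{-1}\eta}=-\av{\eta u_\pm}-\av{({\rm Re}\,\mathcal N_\pm)\mathcal M_\pm^{-1}\eta}.
\end{equation*}
Since $\av{\eta\mathcal M_\pm^{-1}\eta}>0$, this quantity and $Pv_\pm$ together control $v_\pm$.

\emph{Conclusion.} Duhamel's formula and Eq.~\eqref{gain} show that $\|w\|_2\le C_0d+CTD^{6/5}$ for as long as $\|w\|_2\le D$, where we may take $C_0\ge1$. With $D=2C_0d$ and $T_*$ small, continuity gives $\|w\|_2\le D$ on the whole window.

Let $u_B$ be the real part of the linear evolution of $Pw_-(t_0)$. The same estimate gives $\|u_--u_B\|_2\le CTd^{6/5}$. Since $\sigma=2\eta u_-+2\,{\rm Re}\,\bar w_+w_-$, the time average of $\|\sigma-2\eta u_B\|_2$ is at most $CTd^{6/5}$. Also, $\|n-\eta^2\|_2+\|\sigma\|_2\le Cd$ by Eq.~\eqref{N}. Equation~\eqref{Lam} thus gives $1-\Lambda=4\|\Pi\sigma\|_2^2/\av{\eta^4}+O(d^3)$. Replacing $\sigma$ by $2\eta u_B$ and expanding in normal modes proves Eq.~\eqref{late}.

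\section{Proof of Result 1(b)}\label{appB}

Here the constants are independent of $g$ and $\delta$.

\emph{The wall layer.} Put $\xi=\mu^{-1/2}$ and $h=\eta\sqrt{G/\mu}$, so that $-\frac12\xi^2\nabla^2h=h(1-h^2)$. The maximum principle gives $h\le1$. Hence $h$ decreases with $r$, $\mu\ge G$, and $\xi\le Cg^{-1/2}$.

The positive solution $h$ minimizes $\av{\xi^2|\nabla h|^2+(1-h^2)^2}$, because replacing $h$ by $hF$ adds $\av{\xi^2h^2|\nabla F|^2+h^4(1-F^2)^2}$. This is the factorization of Lassoued and Mironescu~\cite{Lassoued}. A linear ramp shows that the minimum is at most $C\xi$. The equation also gives $\av{h^2(1-h^2)}=\frac12\xi^2\av{|\nabla h|^2}$. Using monotonicity for the second bound, we get
\begin{equation}
1-G/\mu=\av{1-h^2}\le C\xi,\qquad1-h(r)^2\le\frac{C\xi}{1-r}.\label{layer}
\end{equation}

For $u=hF$ we have $\av{uLu}=\frac12\av{h^2|\nabla F|^2}$. As $h$ decreases, $|u(r,\varphi)|\le|u(r',\varphi)|+\int_{r'}^rh|\partial_rF|$ for $r'<r$. Squaring and averaging over $r'\in[\frac14,\frac12]$ gives
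\begin{equation}
\sup_{r\ge1/2}\int u^2\,d\varphi\le C\av{u(1+L)u}.\label{trace}
\end{equation}
One can instead average over a ring of width $\xi$, at distance $C\xi$ from the wall, where $h^2\ge\frac12$. With Eq.~\eqref{layer}, the two choices give the operator inequalities
\begin{equation}
1-h^2\le C\xi(1+L),\qquad1\le C(h^2+\xi^2L).\label{forms}
\end{equation}

\emph{Eigenvalues $\lambda_\alpha$ of $L$.} We work in one angular sector and use the min-max principle. The trial functions $hf_\alpha$ give $2\lambda_\alpha\le k_\alpha^2(1+C\xi)$. Conversely, take $u$ in the span of the first eigenfunctions of $L$, and restrict $F$ to $r<1-\sqrt\xi$. There $h^2\ge1-C\sqrt\xi$. By Eq.~\eqref{trace}, only a fraction $C\sqrt\xi$ of $\av{u^2}$ is lost. Hence $2\lambda_\alpha\ge k_\alpha^2(1-C\sqrt\xi)$.

For the lowest mode with $\ell\ge1$, write $F=Jy\cos\ell\varphi$ with $J=J_\ell(kr)$. Bessel's equation gives
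\begin{equation*}
\int_0^1h^2\Big[(Jy)'^2+\Big(\frac{\ell^2}{r^2}-k^2\Big)J^2y^2\Big]r\,dr
=\int_0^1\big[h^2J^2y'^2-(h^2)'JJ'y^2\big]r\,dr\ge0,
\end{equation*}
since $JJ'\ge0$. So $2\lambda\ge k^2$ for this mode.

\emph{Spin frequencies.} On $\eta^\perp$, write $M=P\mathcal M_-P=M_0-V$, where $M_0=L+2\gamma\mu$ and $V=2\gamma\mu P(1-h^2)P$. Equation~\eqref{forms}, the gap of $L$ and $\gamma\le1$ give $0\le V\le C\gamma\mu\xi L$ and $V\le CM$. The last inequality implies $VM^{-1}V\le CV$. Therefore
\begin{equation}
0\le M^{-1}-M_0^{-1}=M_0^{-1}(V+VM^{-1}V)M_0^{-1}\le C\xi LM_0^{-1}.\label{res}
\end{equation}
The numbers $\omega_\alpha^{-2}$ are the eigenvalues of $\mathcal B=L^{-1/2}M^{-1}L^{-1/2}$. By Eq.~\eqref{res}, $\mathcal B$ lies between $L^{-1}M_0^{-1}$ and $(L^{-1}+C\xi)M_0^{-1}$, which are decreasing functions of $L$. Thus $\omega_\alpha^2=\lambda_\alpha(\lambda_\alpha+2\gamma\mu)[1+O(\xi)]$. As $\gamma\mu=c^2[1+O(\xi)]$, Eq.~\eqref{spec} follows with both stated errors.

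\emph{Profiles.} We have $(1+c^2)\|\mathcal B-L^{-1}M_0^{-1}\|\le C\xi$, and the eigenvalues within a sector are separated. Each eigenvector $y_\alpha$ of $\mathcal B$ therefore approaches the eigenvector $u_\alpha$ of $L$. The profile is $\sigma_\alpha\propto\eta M^{-1}L^{-1/2}y_\alpha$. From $M_0\le CM$ and Eq.~\eqref{res},
\begin{equation*}
(1+c^2)\|M^{-1}\|\le C,\qquad(1+c^2)\|(M^{-1}-M_0^{-1})L^{-1/2}\|\le C\sqrt\xi .
\end{equation*}
Together with Eq.~\eqref{forms}, these give $\|\sigma_\alpha-u_\alpha\|_2\to0$. The $u_\alpha$ are orthonormal and orthogonal to $\eta$, and $\|\eta^2-\eta\|_2\to0$. This proves the last claim.

\section{Proof of Result 2}\label{appC}

It suffices to prove the estimates for every subsequential limit as $g\to\infty$. In this limit $G\to\infty$, while $c^2=bk^2/4$ is fixed. By Eq.~\eqref{layer}, $\eta$ is bounded and tends to 1 uniformly away from the wall.

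\emph{The initial state.} With $(p,q)=\eta(\hat p,\hat q)$, the equation $L\eta=0$ gives the excitation energy
\begin{equation}
\mathcal E=\av{\eta^2(|\nabla\hat p|^2+|\nabla\hat q|^2)}+G\av{(n-\eta^2)^2}+c^2\av{\sigma^2}.\label{exc}
\end{equation}
The initial state minimizes $\mathcal E+\frac14k^2(1+\tau+b)\av{n^2-\sigma^2}$. Comparison with $(\eta,0)$ bounds $\mathcal E$. Hence $n\to1$ in $L^2$, uniformly for all times.

Along a subsequence, the initial pair $(\hat p,\hat q)$ converges weakly in $H^1_{\rm loc}$ to $(\cos\frac\chi2,\sin\frac\chi2)$, with $|\chi|\le\pi/2$. The pair $(p,q)$ converges strongly in $L^4$. By symmetry, $\chi$ contains only the harmonics $\cos\ell\varphi,\cos3\ell\varphi,\dots$ Any $\tilde\chi\in H^1$ with this symmetry gives an admissible trial state $\eta(\cos\frac{\tilde\chi}2,\sin\frac{\tilde\chi}2)$. Lower semicontinuity then shows that $\chi$ minimizes
\begin{equation*}
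\av{|\nabla\chi|^2-k^2(1+\tau)\sin^2\chi},
\end{equation*}
and that $\mathcal E\to\mathcal E_0=\frac14\av{|\nabla\chi|^2+bk^2\sin^2\chi}$.

In this symmetry class, $k^2$ is the lowest Neumann eigenvalue and is simple. The minimum above is negative, so $\chi\ne0$. Using $\sin^2\chi\le\chi^2-\chi^4/5$, we get $\av{\chi^4}\le5\tau\av{\chi^2}$, and therefore $\|\chi\|_{H^1}^2\le C\tau$.

Insert $\chi=Af+\chi_\perp$ in the Neumann problem $-\nabla^2\chi=k^2(1+\tau)\sin\chi\cos\chi$, taking $A>0$ without loss. The part orthogonal to $f$ gives $\|\chi_\perp\|_{H^1}\le CA^3$. The part along $f$ gives $A=(1+\tau)(A-\frac23IA^3)+O(A^5)$. Thus
\begin{equation}
A^2=\frac{3\tau}{2I}+O(\tau^2),\qquad\mathcal E_0=\frac{k^2}4(1+b)A^2+O(A^4).\label{A}
\end{equation}

\emph{The limiting dynamics.} We use the variables of spinor hydrodynamics~\cite{Lamacraft}. Let $Z=2\bar pq$, $S_3=|p|^2-|q|^2$ and $\mathbf S=({\rm Re}\,Z,{\rm Im}\,Z,S_3)$, so that $|\mathbf S|=n$. Let $\mathbf J={\rm Im}(\bar p\nabla p+\bar q\nabla q)$ and $\mathbf K=\bar p\nabla q-q\nabla\bar p$. Equation~\eqref{pq} gives
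\begin{gather*}
\dot n=-\nabla\cdot\mathbf J,\qquad\ii\dot Z=-\nabla\cdot\mathbf K+2c^2\sigma S_3,\\
\dot S_3=-\nabla\cdot{\rm Im}(\bar p\nabla p-\bar q\nabla q)+2c^2\sigma\,{\rm Im}\,Z .
\end{gather*}
These equations do not contain $G$. Since $\nabla\eta$ cancels in all three currents, Eq.~\eqref{exc} bounds them in $L^{4/3}$ up to the wall. Also, $\mathbf S/\eta^2$ is bounded in $W^{1,4/3}_{\rm loc}$, and $|\mathbf S|\to1$ in $L^2$. By the Arzel\`a-Ascoli theorem, a subsequence of $\mathbf S$ converges in $L^2$, uniformly on any window of fixed length. So does $\Lambda$.

To pass to the limit, apply to $(\hat p,\hat q)$ the algebraic identities
\begin{equation*}
n\mathbf K=\ii Z\mathbf J+\tfrac12(S_3\nabla Z-Z\nabla S_3),\qquad
n(|\nabla p|^2+|\nabla q|^2)=\tfrac14|\nabla\mathbf S|^2+|\mathbf J|^2 .
\end{equation*}
Each term of $\mathbf K$ is a component of $\mathbf S/\sqrt n$, which converges strongly in $L^2_{\rm loc}$, times $\mathbf J/\sqrt n$ or $\nabla\mathbf S/\sqrt n$, which converge weakly. The limit therefore has $|\mathbf S|=1$ and satisfies, for almost every $t$,
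\begin{gather}
\av{\mathbf J\cdot\nabla F}=0\ \text{ for all smooth }F,\qquad
\av{\tfrac14|\nabla\mathbf S|^2+|\mathbf J|^2+c^2\sigma^2}\le\mathcal E_0,\label{lim1}\\
\ii\dot z=\big\langle\nabla f\cdot[\ii Z\mathbf J+\tfrac12(S_3\nabla Z-Z\nabla S_3)]\big\rangle+2c^2\av{f\sigma S_3},\qquad z=\av{fZ}.\label{lim2}
\end{gather}

\emph{Reduction to one mode.} Put $s=1-S_3$, $Z=zf+\zeta$, $X={\rm Re}\,z$ and $W=\av{|\nabla\zeta|^2+|\mathbf J|^2}$. By symmetry, $q$ and $Z$ have zero angular mean. Equation~\eqref{exc} then gives $\av{|q|^2}\le\mathcal E$, so $\av s\le2\mathcal E_0$. The Poincar\'e-Sobolev inequality bounds $Z$ and $s$ by $CA$ in each $L^p$ with $p<\infty$. The identity $s=\frac12(|Z|^2+s^2)$ improves this to $s=O(A^2)$ in these spaces, and then to
\begin{equation*}
\big\|s-\tfrac12|z|^2f^2\big\|_2\le C(A\sqrt W+A^4).
\end{equation*}

In Eq.~\eqref{lim2}, the term with $\mathbf J$ is $O(W)$, because $f\nabla f$ is a gradient. After integration by parts, the next term is $\frac12k^2z+\frac12k^2\av{fZs}-\av{s\nabla f\cdot\nabla Z}$. Using $\av{f^2|\nabla f|^2}=k^2I/3$, we obtain
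\begin{equation}
\ii\dot z=\frac{k^2}2\Big[z\Big(1+\frac I6|z|^2\Big)+bX\Big(1-\frac I2|z|^2\Big)\Big]+O(W+A^4).\label{ode}
\end{equation}

Set $z=a(\cos\theta-\ii\sqrt{1+b}\,\sin\theta)$ and $\omega=\frac12k^2\sqrt{1+b}=\pi\nu_\ell$. Initially $\theta=0$ and $a^2=A^2+O(A^4)$. Equations~\eqref{lim1} and \eqref{A} give
\begin{equation}
W\le4\mathcal E_0-k^2(1+b)a^2\le C(|a^2-A^2|+A^4).\label{W}
\end{equation}
Let $\alpha_1=I/6$ and $\alpha_2=I(1-3b)/[6(1+b)]$. As long as $a\ge A/2$, Eq.~\eqref{ode} reads
\begin{align*}
\frac{d(a^2)}{dt}&=\omega a^4(\alpha_2-\alpha_1)(1+b\sin^2\theta)\sin2\theta+O(AW+A^5),\\
\dot\theta&=\omega\big[1+a^2(1+b\sin^2\theta)(\alpha_1\sin^2\theta+\alpha_2\cos^2\theta)\big]+O(W/A+A^3).
\end{align*}
The leading term in the first line has zero mean in $\theta$. Hence there is a periodic function $\Phi$ with $\frac d{dt}[a^2+a^4\Phi(\theta)]=O(AW+A^5)$. Equation~\eqref{W} and Gronwall's inequality give $|a^2-A^2|+W\le CA^4$ for $t\le\tau^{-1/2}$. In particular, $a\ge A/2$ throughout this interval.

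In the second line, the coefficient of $\omega a^2$ has the mean value
\begin{equation*}
\frac{\alpha_1(4+3b)+\alpha_2(4+b)}8=\frac{I\,(2-b)}{12(1+b)}.
\end{equation*}
Its oscillating part contributes $O(A^2)$ to $\theta$, and the errors contribute $O(A^3t)$. With Eq.~\eqref{A}, we find $\theta=\pi\nu_\Lambda t+O(\tau)$, where $\nu_\Lambda$ is given by Eq.~\eqref{shift}. Finally, Eq.~\eqref{Lam} gives
\begin{equation*}
1-\Lambda=4\av{\sigma^2}+O(A^4)=4A^2\cos^2\theta+O(A^4).
\end{equation*}
This proves part (a).

For part (b), energy conservation makes Eqs.~\eqref{lim1} and \eqref{lim2} valid on any window, even one whose starting time depends on $g$. They also hold with any $f_\alpha$ in place of $f$. For $k_\alpha\le K$ they give $\ii\dot z_\alpha=\frac12k_\alpha^2z_\alpha+2c^2\,{\rm Re}\,z_\alpha+O(C_K\tau)$. By Eq.~\eqref{lim1}, the remaining modes contribute at most $C\tau/K^2$ to $\av{\sigma^2}$. The error in $\Lambda$ is thus $O(C_K\tau^{3/2}+\tau/K^2)$. Letting $\tau\to0$ and then $K\to\infty$ shows that it is $o(\tau)$. The symmetry allows only modes with $k_\alpha\ge k$, which completes the proof.

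\end{appendices}

\end{document}
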